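# A short proof that large subsemigroups inherit finite complete rewriting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Wong proved that if a semigroup $S$ has a finite complete rewriting system, then so does every subsemigroup $T$ with $S\setminus T$ finite. We give a one-page, self-contained, constructive proof. The generators of $T$ are its short normal forms, and the rules are all the short relations that decrease a natural order. A variant shows that the left sides of the rules need not get longer.

## 1. Introduction

A subsemigroup $T$ of a semigroup $S$ is *large* if $S\setminus T$ is finite. Ruškuc [5] proved that in this case $S$ is finitely presented if and only if $T$ is, and asked whether the same holds for finite complete rewriting systems [5, Problem 11.1(iii)]. Wang [6] proved that this property passes from $T$ to $S$. Wong and Wong proved the converse.

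**Theorem 1** ([7, Theorem 1.1]). *If $S$ has a finite complete rewriting system and $T$ is a large subsemigroup of $S$, then $T$ has a finite complete rewriting system.*

The only earlier proof I know is the one in [7], which is also the proof outlined in the survey of Cain and Maltcev [3, §3.6]. It has three stages. First it establishes a six-part criterion for transferring completeness. Next it changes the rewriting system of $S$ repeatedly, until every element of $S\setminus T$ has a one-letter normal form. Finally it builds a system for $T$ on six kinds of generators. Altogether it uses eight families of rules and more than twenty lemmas.

**What is new.** The contribution of this paper is the proof of Theorem 1 in Section 3. It works with the given system for $S$, without modifying it, and uses one kind of generator and one family of rules.

The key observation is that every sufficiently long factor of a normal form is the normal form of an element of $T$. Normal forms can therefore be cut into generators of $T$ at arbitrary places, provided that the pieces are long enough. Because of this freedom, a cutting that is not lexicographically least can be improved inside a window of bounded length.

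Section 4 is not needed for Theorem 1. It proves the following refinement, which is not stated in [7].

**Theorem 2.** *Let $\ell\ge 2$. If $S$ has a finite complete rewriting system whose left sides all have length at most $\ell$, then so does every large subsemigroup of $S$.*

**Ideas taken from earlier work.** Letting new letters stand for words that represent elements of $T$ is the usual Reidemeister–Schreier method [4]. Taking all relations up to a bounded length is a device of Ruškuc [5]. As in [7, §5], each of our rules either reduces the underlying word or merely regroups it, and Step 2 below is the covering argument of [7, Lemma 5.10]. Normal words of a fixed length are also the usual generators of Veronese subalgebras; see for example [1]. No result of these papers is used in the proofs.

## 2. Conventions

We write $A^+$ and $A^*$ for the free semigroup and free monoid on $A$, and $|w|$ for the length of a word. A *rewriting system* on $A$ is a set $R$ of rules $u\to v$ with $u,v\in A^+$. For such a rule and $p,q\in A^*$ we write $puq\to_R pvq$. The transitive closure of $\to_R$ is $\to_R^+$, and its reflexive transitive closure is $\to_R^*$. If $w\to_R^*w'$, then $w'$ is a *descendant* of $w$. A word is *irreducible* if it contains no left side of a rule. Factors of irreducible words are irreducible.

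The system is *terminating* if there is no infinite chain $w_1\to_R w_2\to_R\cdots$. It is *confluent* if any two descendants of a word have a common descendant, and *complete* if it is both terminating and confluent. A semigroup *has a finite complete rewriting system* if it has a presentation $\langle A\mid R\rangle$ with $A$ and $R$ finite and $R$ complete. Each element is then represented by exactly one irreducible word, its *normal form*, and every word representing the element reduces to that word [2].

We use two standard facts.

**(F1)** *In a finite terminating system, every word has finitely many descendants.*

Indeed, the tree of reduction sequences starting at the word is finitely branching and has no infinite branch, so it is finite by König's lemma.

**(F2)** *Let $\pi:B^+\to T$ be a surjective homomorphism, and let $Q$ be a terminating system on $B$ whose rules preserve $\pi$. If $\pi$ is injective on $Q$-irreducible words, then $Q$ is complete and $\langle B\mid Q\rangle$ presents $T$.*

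Indeed, two words with the same image reduce to irreducible words with the same image, hence to the same word. This gives confluence, and shows that $Q$ generates the kernel of $\pi$.

## 3. Proof of Theorem 1

Let $\langle A\mid R\rangle$ be a finite complete presentation of $S$, and let $L\subseteq A^+$ be the set of normal forms of the elements of $T$. Only finitely many $R$-irreducible words lie outside $L$. So we may choose $k\ge1$ such that every left side of $R$ has length at most $k$, and

$$\text{every $R$-irreducible word of length at least $k$ lies in $L$.}\tag{1}$$

**Generators.** Let $B$ be the finite alphabet

$$B=\{\,[u] : u\in L,\ |u|<2k\,\},$$

whose letters we call *blocks*. Let $\phi:B^*\to A^*$ be the homomorphism that erases brackets, $\phi([u])=u$. For $U\in B^*$, the length $|U|$ is the number of blocks, so $|\phi(U)|\ge|U|$. We have

$$L\subseteq\phi(B^+).\tag{2}$$

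Indeed, a word of $L$ of length less than $2k$ gives a single block. Any other word of $L$ can be cut into pieces with lengths in $[k,2k)$, and these pieces lie in $L$ by (1).

For $U\in B^+$, let $\pi(U)$ be the element of $S$ represented by $\phi(U)$. It lies in $T$ because $T$ is a subsemigroup. By (2), the homomorphism $\pi:B^+\to T$ is surjective.

**Rules.** Fix any linear order on $B$. For $U,V\in B^+$, write $U\succ V$ if either

* $\phi(U)\to_R^+\phi(V)$, or
* $\phi(U)=\phi(V)$, $U\neq V$, and $U$ has the larger block at the first position where $U$ and $V$ differ.

In the second case such a position exists, because a proper prefix of a word has a shorter image under $\phi$. Define

$$Q=\{\,U\to V \;:\; U\succ V,\ |U|\le 3k\,\}.$$

These rules preserve $\pi$. By (F2), it suffices to show that $Q$ is finite and terminating, and that $\pi$ is injective on $Q$-irreducible words.

**Step 1: $Q$ is finite and terminating.**

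The relation $\succ$ is transitive, and it is irreflexive because $R$ terminates. For each $U$ there are only finitely many $V$ with $U\succ V$, since $\phi(U)$ has finitely many descendants by (F1), and each of them has finitely many preimages under $\phi$. Hence $Q$ is finite, and $\succ$ has no infinite descending chain. Both clauses defining $U\succ V$ are preserved when $U$ and $V$ are multiplied by the same word on the left or on the right. So $U\to_Q V$ implies $U\succ V$, and $Q$ terminates.

**Step 2: if $U$ is $Q$-irreducible, then $\phi(U)$ is $R$-irreducible.**

Suppose that a left side of $R$ occurs in $\phi(U)$. This occurrence meets at most $k$ consecutive blocks, so $U$ has a factor $X$ with $|X|\le k$ and $\phi(X)$ reducible. The normal form of $\phi(X)$ lies in $L$, so by (2) it equals $\phi(Y)$ for some $Y\in B^+$. Then $X\to Y$ is a rule of $Q$, a contradiction.

**Step 3: $\pi$ is injective on $Q$-irreducible words.**

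Suppose that $U\ne V$ are $Q$-irreducible and $\pi(U)=\pi(V)$. By Step 2, $\phi(U)$ and $\phi(V)$ are normal forms of the same element, so $\phi(U)=\phi(V)$. After deleting the longest common prefix of $U$ and $V$, and swapping them if necessary, we may assume that $U$ begins with a block $b$ and $V$ begins with a block $c<b$. Thus $U\succ V$. Since $U\to V$ is not a rule, $|U|>3k$.

Let $X$ consist of the first $3k$ blocks of $U$. Both $\phi(X)$ and $\phi(c)$ are prefixes of the $R$-irreducible word $\phi(U)=\phi(V)$. Since $|\phi(X)|\ge3k$ and $|\phi(c)|<2k$, we have

$$\phi(X)=\phi(c)\,z,\qquad\text{where $z$ is $R$-irreducible and } |z|>k.$$

By (1) and (2), $z=\phi(Z)$ for some $Z\in B^+$. Now $\phi(X)=\phi(cZ)$, and $X$ begins with $b>c$. So $X\to cZ$ is a rule of $Q$, contradicting the irreducibility of $U$.

This proves Theorem 1. $\qquad\blacksquare$

The construction is effective. From $A$, $R$ and the finite list of normal forms of $S\setminus T$ one can compute $k$ and $B$, and then list $Q$ by enumerating descendants.

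## 4. Keeping the left sides short

Choosing a specific way to cut each normal form gives an explicit system with short left sides.

*Proof of Theorem 2.* Let the left sides of $R$ have length at most $\ell$. Take any $k\ge1$ satisfying (1), and define $L$, $B$, $\phi$ and $\pi$ as before. Call a word $[u_1]\cdots[u_n]\in B^+$ *standard* if

$$|u_i|=k\le|u_{i+1}|\qquad\text{for all } 1\le i<n.$$

Each $w\in L$ is the image of exactly one standard word. If $|w|<2k$, this is $[w]$. Otherwise it consists of blocks of length $k$ followed by one block with length in $[k,2k)$.

For $X\in B^+$, let $\widehat X$ be the standard word whose image is the normal form of $\phi(X)$. It depends only on $\pi(X)$. Define

$$Q'=\{\,X\to\widehat X \;:\; X\in B^+,\ |X|\le \ell,\ X\ne\widehat X\,\}.$$

This system is finite and its rules preserve $\pi$. We check the remaining hypotheses of (F2).

*Irreducible words.* Let $U$ be $Q'$-irreducible. Every nonempty factor $X$ of $U$ with $|X|\le\ell$ equals $\widehat X$, so it is standard and $\phi(X)$ is $R$-irreducible. An occurrence of a left side of $R$ would meet at most $\ell$ blocks, so $\phi(U)$ is $R$-irreducible. Being standard is a condition on adjacent pairs of blocks and $\ell\ge2$, so $U$ is standard. Hence $U=\widehat U$, which is determined by $\pi(U)$.

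*Termination.* Suppose that $U_1\to_{Q'}U_2\to_{Q'}\cdots$ is infinite. Since $\phi(U_i)\to_R^*\phi(U_{i+1})$ and $R$ terminates, we may discard an initial segment and assume that $\phi(U_i)$ is constant. Every rule $X\to\widehat X$ used then has $\phi(X)=\phi(\widehat X)$. So $X$ is not standard, and in particular $|X|\ge2$.

Call a block $[u]$ *short* if $|u|<k$. If $|\phi(X)|\ge k$, then $\widehat X$ has no short block. If $|\phi(X)|<k$, then $\widehat X$ has one short block and $X$ has at least two. Thus the number of short blocks never increases, and it decreases whenever $X$ contains one. After discarding another initial segment, we may assume that no left side $X$ used contains a short block.

Let $[x]$ and $[y]$ be the blocks of $X$ and $\widehat X$ at the first position where these words differ. Then $|x|\neq|y|$, since $\phi(X)=\phi(\widehat X)$. If $|y|>|x|\ge k$, then $[y]$ is the last block of $\widehat X$. The blocks of $X$ after $[x]$ then have total length $|y|-|x|$, which is strictly between $0$ and $k$. This is impossible because none of them is short, so $|y|<|x|$.

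Therefore the sequence of block lengths decreases lexicographically at every step. But the fixed word $\phi(U_i)$ has only finitely many preimages, a contradiction. $\qquad\blacksquare$

**Example.** Let $S=\{a\}^+$, $R=\varnothing$ and $T=\{a^n:n\ge2\}$. Take $k=\ell=2$. The blocks are $x=[a^2]$ and $y=[a^3]$, and $Q'$ consists of the two rules

$$yx\to xy,\qquad yy\to xxx.$$

This example also shows that Theorem 2 fails for $\ell=1$. A complete system whose left sides are single letters presents the free semigroup on its irreducible letters, and $T$ is not free.

## References

[1] F. Arici, F. Galuppi and T. Gateva-Ivanova, *Veronese and Segre morphisms between non-commutative projective spaces*, arXiv:2003.01681.

[2] R. V. Book and F. Otto, *String-Rewriting Systems*, Springer, New York, 1993.

[3] A. J. Cain and V. Maltcev, *For a few elements more: A survey of finite Rees index*, arXiv:1307.8259.

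[4] C. M. Campbell, E. F. Robertson, N. Ruškuc and R. M. Thomas, *Reidemeister–Schreier type rewriting for semigroups*, Semigroup Forum 51 (1995), 47–62.

[5] N. Ruškuc, *On large subsemigroups and finiteness conditions of semigroups*, Proc. London Math. Soc. 76 (1998), 383–405.

[6] J. Wang, *Finite complete rewriting systems and finite derivation type for small extensions of monoids*, J. Algebra 204 (1998), 493–503.

[7] K. B. Wong and P. C. Wong, *On finite complete rewriting systems and large subsemigroups*, arXiv:1005.0882.
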